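\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\begin{document}
\begin{titlepage}
\title{When can moving mirrors hide a gravitational wave from a laser
interferometer?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
A familiar objection to laser interferometers holds that light and arms are
stretched alike, as in an expanding universe, so that nothing can be seen.
It is known to fail for weak waves and free mirrors. We determine when it
holds for fields of any strength and mirrors in arbitrary motion. In any
spacetime, the signal of all interferometers of arm length $L$ is $o(L^3)$
if and only if the mirrors follow a conformal Killing field, and the
exponent is sharp. For exact vacuum plane waves much more is true. Unless
the profile belongs to an explicit finite-dimensional family, every motion
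of the mirrors leaves a signal of first order in $L$. Within this family,
cancellation at first order implies exact cancellation, except for linearly
polarized waves of one particular strength. These carry rotating shear-free
congruences which are not conformal Killing.
\end{abstract}
\begin{center} Keywords: gravitational waves, shear-free congruences
\end{center}
\end{titlepage}

\section{Introduction}

Laser interferometers such as {\em LIGO} and {\em VIRGO} now observe
gravitational waves routinely. Their operation nevertheless invites an old
objection: if the wave stretches the light together with the arms, as the
cosmological expansion does, the fringes should not move. Following the
discussions in Refs.~\cite{Saulson,Garfinkle}, Faraoni \cite{Faraoni}
answered it by computing the change of wavelength during a round trip and
showing that it differs from the strain of the arm. His calculation assumes
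linearized gravity, a long plane wave, and free mirrors.

It leaves open whether the cancellation could occur in a strong field, or
for mirrors subject to forces. A single interferometer can, of course, be
kept dark by pushing one mirror. The situation analogous to cosmology is
that of a whole region filled with mirrors, moving so that none of the
interferometers they form sees anything. Four lines of work bear on this
question.

\noindent 1) The response of a detector is known for finite arms
\cite{Finn}, in terms of the curvature of a general spacetime
\cite{KoopFinn}, and for free masses in exact plane waves \cite{Harte}.
These works compute the signal for a given motion.

\noindent 2) Kawamura and Chen \cite{KC} showed, in linearized theory, that
some combinations of light travel times retain the wave while cancelling
small displacements of the test masses.

\noindent 3) Conformal Killing congruences are characterized by constant
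radar distances, measured with suitable clocks \cite{MzH,Perlick}, and by
the absence of parallax or the existence of a potential for the one-way
redshift \cite{HP,DPS}. A Michelson interferometer provides less
information, since it only compares two equal, perpendicular round trips.

\noindent 4) By the Herglotz-Noether theorem, rotating rigid motions in flat
spacetime are isometries (see \cite{Hu} for the history). Wahlquist and
Estabrook studied rigid motions in Einstein spaces \cite{WE66} and extended
the theorem to conformally flat spacetimes \cite{WE67}. After a rescaling of
the metric, their extension says that a rotating shear-free congruence in a
conformally flat spacetime is conformal Killing.

We first show that the null result of the interferometers, required only up
to third order in the arm length, characterizes conformal Killing
congruences (Theorem~\ref{t1}). Our main result, Theorem~\ref{t2}, concerns
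exact plane waves. It finds all the waves whose first order signal can be
cancelled by some motion of the mirrors, by solving the shear-free equations
with no assumption on acceleration, rotation, or expansion. We are not aware
of an earlier classification of this kind.

\section{Laser interferometers}

We use geometric optics in a smooth four-dimensional spacetime of signature
$(-+++)$. Beam splitters and pointlike mirrors follow a smooth timelike
congruence with four-velocity $U$. Its shear, vorticity, expansion, and
acceleration are defined by
\[
\nabla_\nu U_\mu=\sigma_{\mu\nu}+\omega_{\mu\nu}
+\tfrac13\theta\,(g_{\mu\nu}+U_\mu U_\nu)-a_\mu U_\nu\;.
\]

Light leaves the beam splitter at an event $o$ in a unit direction
$n\perp U$. The arm of length $L$ ends at the mirror whose echo returns
after a proper time $2L$. For small $L$ the reflection event is unique,
depends smoothly on $(n,L)$, and has normal coordinates $L(U+n)+O(L^2)$.
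Indeed, the world function between $\exp_o t(U+n)$ and the return event
vanishes at $L=0$ and equals $2L(t-L)$ up to cubic terms, so we can divide
by $L$ and apply the implicit function theorem.

Let $Z(n,L)$ be the logarithm of the ratio of returned to emitted
wavelength. For $n_1\perp n_2$ we call
\begin{equation}
S=Z(n_1,L)-Z(n_2,L)
\end{equation}
the {\em signal}. The two echoes arrive together, and their phase difference
drifts at the rate $e^{-Z(n_1,L)}-e^{-Z(n_2,L)}$ times the emitted angular
frequency. Thus the fringes stand still precisely when $S=0$. The congruence
is {\em blind} if $S=0$ at all events, for all $n_1\perp n_2$ and all small
$L$. The signal is {\em of order $L^k$} at $o$ if $S/L^k$ has a finite
nonzero limit for some pair of directions.

Define
\[
\alpha_\mu=a_\mu-\tfrac13\theta U_\mu\;,\qquad F=d\alpha\;.
\]
Along a ray with tangent $dx/dl=U+n$, the wavelength measured by the
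congruence obeys \cite{Ehlers}
\[
\frac{d\ln\lambda}{dl}=\frac\theta3+a\cdot n+\sigma(n,n)
=\alpha(U+n)+\sigma(n,n)\;,
\]
and it is unchanged by reflection. Close each round trip $\gamma_i$ with the
same segment of the beam splitter's world line, and let $\Sigma_i$ span the
resulting loop. Stokes' theorem gives the exact formula
\begin{equation}\label{exact}
S=\int_{\gamma_1}\sigma(n,n)\,dl-\int_{\gamma_2}\sigma(n,n)\,dl
+\int_{\Sigma_1}F-\int_{\Sigma_2}F\;.
\end{equation}
For free mirrors in a weak wave at normal incidence, $\alpha=0$ and
$\sigma_{11}=\dot h_+/2$. Then $Z=[h_+(2L)-h_+(0)]/2$ in the $x$-arm, which
is the shift found in \cite{Faraoni}.

Finally, let $K=fU$ with $f>0$. Then $\sigma=0$ if and only if
\begin{equation}\label{ck}
{\cal L}_Kg+\alpha_K\otimes K^\flat+K^\flat\otimes\alpha_K\propto g
\end{equation}
for some one-form $\alpha_K$, which is necessarily $\alpha-d\ln f$. In that
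case $F=d\alpha_K$ is conformally invariant. One also recovers the known
fact \cite{OD,DPS} that the congruence is locally tangent to a conformal
Killing field if and only if $\sigma=0$ and $F=0$.

\section{Variation of the wavelength in an arbitrary spacetime}

In this section we expand eq.~(\ref{exact}) for short arms. No field
equations are used.

\begin{theorem}\label{t1}
In any open region the following are equivalent:
(i) the congruence is blind;
(ii) $S=o(L^3)$ at every event for all $n_1\perp n_2$;
(iii) the congruence is locally tangent to a conformal Killing field.
In (ii), $o(L^3)$ cannot be replaced by $O(L^3)$.
\end{theorem}

By eq.~(\ref{exact}), (iii) implies (i), and (i) implies (ii). Assume (ii).
The fluxes are $O(L^2)$, so
\begin{equation}\label{o1}
S=2L\left[\sigma(n_1,n_1)-\sigma(n_2,n_2)\right]+O(L^2)\;.
\end{equation}
Any two directions have a common perpendicular. Hence the trace-free form
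$\sigma$ is constant on the unit sphere, and $\sigma=0$.

To leading order each $\Sigma_i$ is the triangle with vertices $0$,
$L(U+n_i)$, and $2LU$. When $\sigma\equiv0$, therefore,
\begin{equation}\label{o2}
S=L^2F(n_1-n_2,U)+O(L^3)\;.
\end{equation}
Using both signs of $n_2$, we obtain $F(U,\cdot)=0$.

Since $F$ is closed, it now descends to the local space of world lines, and
the fluxes can be computed there. Rescale $g$ by a factor equal to $1$ at
$o$ so that $\theta=0$. This changes neither the rays, nor $F$, nor $\omega$
at $o$, and it makes the rest-space metric descend as well. The part of the
geodesic equation orthogonal to $U$ shows that a projected ray has curvature
vector
\[
Dn/dl=-a+(a\cdot n)\,n-2\omega n\;,\qquad
(\omega n)^\mu={\omega^\mu}_\nu n^\nu\;.
\]
Only the Coriolis term changes sign with $n$. The outgoing and returning
paths have the same end points, and their curvature vectors differ by
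$4\omega n+O(L)$. At distance $l$ from the beam splitter, the returning path
is thus displaced from the outgoing one by $-2l(L-l)\,\omega n+O(L^3)$.
Integrating $F$ over the enclosed area gives
\begin{equation}\label{o3}
S=-\frac{L^3}{3}\left[F(n_1,\omega n_1)-F(n_2,\omega n_2)\right]+O(L^4)\;.
\end{equation}

On the rest space write $F(n,n')=B\cdot(n\times n')$ and
$\omega n=\Omega\times n$. Then
$F(n,\omega n)=B\cdot\Omega-(B\cdot n)(\Omega\cdot n)$, which is independent
of $n$ only if $B=0$ or $\Omega=0$. If $B\neq0$ on an open set, the
vorticity vanishes there, and locally $U^\flat=-e^{\phi}dt$. But then
$\alpha-d\phi$ is a multiple of $dt$, so $F$ vanishes on the rest spaces, a
contradiction. Hence $F=0$, which proves (iii).

For the last assertion take $U=\partial_t$ in
\[
ds^2=-(dt+tx\,dy)^2+dx^2+dy^2+dz^2\;.
\]
Here $\sigma=0$ and $F=-dx\wedge dy$, while $\omega\neq0$ for $t\neq0$.
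By eq.~(\ref{o3}) the signal is $O(L^3)$ everywhere and is of order $L^3$
for $t\neq0$. This completes the proof.

\section{Variation of the wavelength in an exact plane wave}

We now consider the general vacuum plane wave
\begin{equation}\label{pw}
ds^2=-2\,du\,dv+H\,du^2+dz\,d\bar z\;,\qquad
H={\rm Re}\left[A(u)z^2\right]\;,
\end{equation}
where $z=x_1+ix_2$. The profile $A$ is any smooth complex function, and the
curvature vanishes exactly where $A$ does. A prime denotes $d/du$.

We call a profile {\em special} on an interval if it has no zeros there and
\begin{equation}\label{special}
\kappa\equiv|A|^{-1/2}\ \mbox{ satisfies }\ \kappa'''=0\;,\qquad
(\arg A)'=-\beta/\kappa
\end{equation}
for a real constant $\beta$. These are the known waves with a conformal
symmetry transverse to the wave fronts \cite{KT,HS}. A special profile is
{\em exceptional} if
\begin{equation}\label{exc}
\beta=0\;,\qquad |\kappa'^2-2\kappa\kappa''|=20/3\;.
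\end{equation}
Examples are $A=\frac{3}{20}u^{-2}$ and $A=-\frac35(1+u^2)^{-2}$.

\begin{theorem}\label{t2}
Let ${\cal O}$ be a connected open region of the spacetime (\ref{pw}) which
is not flat, and let $I=u({\cal O})$. For every smooth timelike congruence
in ${\cal O}$, exactly one of the following holds.
\begin{itemize}
\item[(a)] The signal is of order $L$ at some event.
\item[(b)] The profile is special on $I$, and the congruence is conformal
Killing and blind.
\item[(c)] The profile is exceptional on $I$, the shear vanishes, and the
signal is of order $L^2$ at some event.
\end{itemize}
Near every event, each special wave admits a congruence of type (b), and
each exceptional wave also admits a rotating congruence of type (c).
\end{theorem}

By eq.~(\ref{o1}), case (a) fails exactly when $\sigma\equiv0$. We therefore
have to solve the shear-free equations.

\subsection{The shear-free equations}

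Every timelike congruence has a tangent field
\[
K=\partial_u+V\partial_z+\bar V\partial_{\bar z}
+\tfrac12\left(|V|^2+H+\mu\right)\partial_v\;,\qquad \mu=-g(K,K)>0\;.
\]
Its orthogonal complement is spanned by
\[
X=\partial_{\bar z}+\tfrac12V\partial_v\;,\qquad \bar X\;,\qquad
Y=K-\mu\,\partial_v\;,
\]
whose only nonzero products are $g(X,\bar X)=1/2$ and $g(Y,Y)=\mu$. For any
vector $\Xi$ the connection of (\ref{pw}) gives
\[
\nabla_\Xi K=(\Xi V-H_{\bar z}\,\Xi u)\,\bar X
+(\Xi\bar V-H_z\,\Xi u)\,X+\tfrac12(\Xi\mu)\,\partial_v\;.
\]
Put $\rho=\bar XV$ and $s=V_v$. The shear vanishes if and only if
${\cal L}_Kg=(\rho+\bar\rho)g$ on this complement, that is,
\begin{align}
XV&=0\;,\label{S1}\\
YV&=\bar A\bar z+X\mu\;,\label{S2}\\
Y\mu&=-(\rho+\bar\rho)\mu\;.\label{S3}
\end{align}
Contracting eq.~(\ref{ck}) with $\partial_v$ then yields
\begin{equation}\label{alpha}
\alpha_K(\partial_v)=0\;,\qquad \alpha_K(X)=s/2\;,\qquad
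\alpha_K(Y)=\rho+\bar\rho-\mu_v/2\;.
\end{equation}
In the next three subsections we work locally, where $A\neq0$.

\subsection{The case $s=0$}\label{szero}

If $s$ vanishes identically, $V=V(u,z)$ is holomorphic in $z$ and
$\rho=V_z$. Put $m=\mu_v$, $P=X\mu$, $J=V_u+VV_z$, and
$\chi={\rm Im}\,\rho$. Equation~(\ref{S2}) reads $P=J-\bar A\bar z$, and
\[
[X,\partial_v]=0,\quad [X,\bar X]=-i\chi\,\partial_v,\quad
[X,Y]=\bar\rho X-P\partial_v,\quad [\partial_v,Y]=-\tfrac12m\,\partial_v\;.
\]
Since $P_v=0$ and $m$ is real, $Xm=\bar Xm=0$. Differentiating
eq.~(\ref{S3}) with respect to $v$ gives
\begin{equation}\label{m}
Ym=m\left(m/2-\rho-\bar\rho\right)\;.
\end{equation}

We claim that $V_{zz}=0$. Otherwise there is an open set on which
$V_{zz}\neq0$ and $\chi\neq0$. There $[X,\bar X]m=0$ forces $m=m(u)$, and
the $z$-derivative of eq.~(\ref{m}) gives $m=0$. Then $J_z=\mu_{z\bar z}$ is
real and holomorphic, hence independent of $z$. So $\mu$ is quadratic in
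$z,\bar z$, with $\mu_{\bar z\bar z}=-\bar A$. Equation~(\ref{S3}) becomes
$\mu_u+(V\mu)_z+(\bar V\mu)_{\bar z}=0$, and applying
$\partial_z^3\partial_{\bar z}^2$ yields $\bar AV_{zzzz}=0$. On a smaller
open set $V$ has degree $2$ or $3$ in $z$, so $J$ has degree $3$ or $5$.
This contradicts $J_{zz}=0$.

Thus $\rho=\rho(u)$, $XP=-\bar A$, and $\bar XP=j\equiv\rho'+\rho^2$.
Applying $[X,Y]$ to $\mu$ gives $YP=(m-\rho-2\bar\rho)P$. Act on this
relation with $X$ and with $\bar X$, and also apply $[X,\bar X]$ to $\mu$.
The results are
\[
A'=(m-3\rho-\bar\rho)A\;,\qquad j'=(m-2\rho-2\bar\rho)j\;,\qquad
{\rm Im}\,j=\chi m/2\;.
\]
The first equation shows that $m=m(u)$, that
$\kappa'/\kappa=\rho+\bar\rho-m/2$, and that $(\arg A)'=-2\chi$. The other
two, with eq.~(\ref{m}), then say that $\kappa^2j$, $\kappa\chi$, and
$\kappa m$ are constant. Consequently
$c=2\kappa\rho-\kappa'=2i\kappa\chi+\kappa m/2$ is constant, and
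differentiating
\[
4\kappa^2j=2\kappa\kappa''-\kappa'^2+c^2
\]
gives $\kappa'''=0$. The profile is special, with $\beta=2\kappa\chi$.
Moreover, eq.~(\ref{alpha}) gives $\alpha_K=d\ln\kappa$, so $\kappa K$ is
conformal Killing.

Conversely, for a special profile put $\rho=(\kappa'+i\beta)/(2\kappa)$.
Then $j$ is real, and
\begin{equation}\label{blind}
V=\rho z\;,\qquad \mu=j|z|^2-H+C/\kappa
\end{equation}
solve eqs.~(\ref{S1})--(\ref{S3}). On any compact set, $\mu>0$ for a large
enough constant $C$.

\subsection{The case $s\neq0$}\label{formal}

We show that, where $s\neq0$, {\em the functions $w=\partial_v(s^{-2})$ and
$\bar s/s$ depend only on $u$, and $w$ does not vanish on any open set.}

Fix an event and replace all functions by their Taylor series there,
treating $u$, $z$, $y\equiv\bar z$, and $v$ as independent variables. The
series obey eqs.~(\ref{S1})--(\ref{S3}) and their conjugates. We draw
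conclusions only about Taylor coefficients at the chosen event, which is
arbitrary, so convergence is not needed.

Since $s\neq0$, we may use $p=V$ as a variable in place of $v$. By
eq.~(\ref{S1}), $X=\partial_y$ and $2v=py+W(u,z,p)$ for some series $W$. Put
\[
d=W_p\;,\qquad D=y+d=2/s\;,\qquad E=\partial_u+p\,\partial_z\;,\qquad
h=EW-\tfrac12Az^2\;.
\]
Then $\partial_v=(2/D)\partial_p$, $w=d_p$, and
\[
\bar X=\partial_z+\frac{\bar V-W_z}{D}\,\partial_p\;,\qquad
Y=E+\bar V\partial_y+\frac{H-\mu-EW}{D}\,\partial_p\;.
\]
Equation~(\ref{S2}) says that the last coefficient equals $\bar Ay+\mu_y$.
In terms of $N=D\mu$ it reads
\begin{equation}\label{N}
N_y=-\tfrac12\bar Ay^2-\bar A\,d\,y-h\;,
\end{equation}
so $N$ is a cubic polynomial in $y$. Equation~(\ref{S3}) becomes
\begin{equation}\label{S3y}
E\mu+\Big(\mu_y+\frac\mu D\Big)\bar V+\mu\bar V_y
+(\bar Ay+\mu_y)\mu_p-\frac{\mu W_z}{D}=0\;.
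\end{equation}
Multiply it by $D$ and use $N_p=w\mu+D\mu_p$ and
$N_{yp}=-\bar Awy-Ed-W_z$. This gives
\[
\partial_y\left(N\bar V+\mu N_p-\tfrac12w\mu^2\right)=-EN-\bar AyN_p\;,
\]
whose right hand side is a polynomial in $y$ of degree at most three.

It follows that $\mu$ and $\bar V$ are {\em rational functions of $y$} over
the field $\mathbb K$ of quotients of power series in $(u,z,p)$. Our
equations are then identities between rational functions, and may be
expanded at $y=\infty$. Because $\bar A\neq0$, the expansions are
\[
\mu=-\frac{\bar A}{6}y^2-\frac{\bar A}{3}\,d\,y+\frac{\bar A}{3}d^2-h
+O(y^{-1})\;,\qquad \bar V=\nu_1y+\nu_0+O(y^{-1})\;.
\]
In particular, $\mu_y+\mu/D=-\frac12\bar A(y+d)+O(y^{-1})$ and
$\bar Ay+\mu_y=\frac23\bar Ay+O(1)$.

The coefficient of $y^2$ in eq.~(\ref{S3y}) gives
\[
\nu_1=-\frac{\bar A'}{4\bar A}-\frac{\bar Aw}{3}\;.
\]
The conjugate of eq.~(\ref{S2}) is $Y\bar V=Az+\bar X\mu$. Its only term of
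order $y^2$ is $\frac23\bar A\,\partial_p\nu_1\,y^2$, so $w_p=0$. The
conjugate of eq.~(\ref{S1}) is $D\bar V_z+(\bar V-W_z)\bar V_p=0$. Its
coefficient of $y^2$ then gives $\partial_z\nu_1=0$, so $w_z=0$. Hence
$w=w(u)$.

Now let $Q=\bar V_p=\bar s/s$ and $\bar D=2/\bar s$, so that
\begin{equation}\label{Q}
D=Q\bar D\;,\qquad Q=\partial_p\nu_0+O(y^{-1})\;.
\end{equation}

Suppose that the series $w$ is zero. Then $d=d(u,z)$ and, by conjugation,
$\bar D=z+\bar d(u,y)$. The coefficient of $y$ in eq.~(\ref{S3y}) is
\[
-\tfrac13E(\bar Ad)-\tfrac12\bar A\nu_0-\tfrac56\bar A\,d\,\nu_1
-\tfrac23\bar Ah_p+\tfrac16\bar AW_z=0\;.
\]
Differentiating in $p$, with $h_{pp}=2d_z$, gives $\partial_p\nu_0=-3d_z$.
If $d_z\neq0$, eq.~(\ref{Q}) implies $\bar d=-y/(3d_z)+O(1)$. Since $\bar d$
is independent of $z$, we find $d_{zz}=0$, and this also holds if $d_z=0$.
So $d$ is affine in $z$, and $\bar d$ is affine in $y$ with the conjugate
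slope. The coefficient of $y$ in $D=Q\bar D$ now gives $1=-3|d_z|^2$, which
is impossible.

Therefore $w$ is a nonzero series. The conjugate of its definition is
$\bar D\bar D_p/D=\bar w$. Substituting $\bar D=D/Q$ gives
\begin{equation}\label{pole}
w=D\,\frac{Q_p}{Q}+\bar w\,Q^2\;.
\end{equation}
Over the algebraic closure of $\mathbb K$, the logarithmic derivative
$Q_p/Q$ has at most simple poles in $y$. A pole of $Q$ would give the last
term a pole of order at least two, which nothing could cancel. Thus $Q$ has
no poles and is bounded at infinity, so it is independent of $y$. The
coefficient of $y$ in eq.~(\ref{pole}) gives $Q_p=0$. Then $Q^2=w/\bar w$
depends only on $u$, and the assertion follows.

\subsection{The exceptional waves}\label{exceptional}

We return to smooth functions, near an event with $s\neq0$ and $w\neq0$.
Regard $V$ and $s$ as real vectors in the $x$-plane, and put
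$X_i=\partial_i+V_i\partial_v$. By Sec.~\ref{formal}, $s=e(u)/r$, where $e$
is a unit vector and $\partial_v(r^2)=2k(u)\neq0$. Integration gives
$v=q(u,x)+r^2/(2k)$ and $V=V^0(u,x)+re/k$, whence
\[
X_iV_j=\partial_iV^0_j+\frac{e_ie_j}{k}+\frac{(V^0_i-\partial_iq)\,e_j}{r}\;.
\]
By eq.~(\ref{S1}), this matrix is a multiple of a rotation for every $r$.
The last term has rank at most one, so it vanishes and $V^0=\nabla q$. The
matrix is then symmetric, so $\rho$ is real and
$\partial_i\partial_jq=\rho\delta_{ij}-e_ie_j/k$. Symmetry of the third
derivatives of $q$ forces $\rho=\rho(u)$.

Replace $v$ by the coordinate $\xi=(r-e\cdot x)/k$. Then $X_i=\partial_i$
and
\begin{equation}\label{ansatz}
v=\tfrac12\rho|x|^2+(b+\xi e)\cdot x+\tfrac12k\xi^2+q_0\;,\qquad
V=\rho x+b+\xi e\;,
\end{equation}
for some $b(u)$ and $q_0(u)$. Put $\eta=Y\xi$ and $G=2v_u+|V|^2-H$, where
$v_u$ is taken at fixed $(x,\xi)$. The relation
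$Yv=\frac12(|V|^2+H-\mu)$ and eq.~(\ref{S2}) become
\begin{equation}\label{G}
G+\mu=-2r\eta\;,\qquad \nabla(\mu-G)=2\eta\,e\;.
\end{equation}
The second equation shows that $\mu-G$, and hence $\eta$, is constant along
the direction $e^\perp$ perpendicular to $e$. By the first, so are $G$ and
$\mu$ separately. Thus
\[
e^\perp\cdot\left[(\rho'+\rho^2)x+b'+\rho b+\xi e'-\tfrac12\nabla H\right]=0
\]
identically in $(x,\xi)$. The coefficient of $\xi$ shows that $e$ is
constant, and we rotate the axes so that $e=(1,0)$. The other coefficients
show that $A$ is real and
\[
\rho'=-\rho^2-A\;,\qquad b_2'=-\rho b_2\;.
\]
It follows that
\[
G=-2Ax_1^2+2(b_1'+\rho b_1+\rho\xi)x_1+k'\xi^2+|b+\xi e|^2+2q_0'\;.
\]

Substitute $x_1=r-k\xi$ and write $G=-2Ar^2+G_1r+G_0$, with coefficients
depending on $(u,\xi)$. Equations~(\ref{G}) reduce to $(r\mu)_r=rG_r-G$, and
give
\begin{align*}
\mu&=-\tfrac23Ar^2-G_0+\frac{\mu_{-1}(u,\xi)}{r}\;,\qquad
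\eta=\tfrac43Ar-\tfrac12G_1-\frac{\mu_{-1}}{2r^2}\;,\\
Yr&=V_1+k'\xi+k\eta
=\left(\rho+\tfrac43Ak\right)r+\delta-\frac{k\mu_{-1}}{2r^2}\;,
\end{align*}
where
\[
\delta=(k'+1-2\rho k-2Ak^2)\,\xi+b_1-k(b_1'+\rho b_1)
=\tfrac12\partial_\xi G_0\;.
\]
In the variables $(u,r,\xi)$, eq.~(\ref{S3}) is
$\mu_u+\mu_r\,Yr+\mu_\xi\,\eta+2\rho\mu=0$. This is a Laurent polynomial in
$r$. Its coefficient of $r^{-4}$ gives $\mu_{-1}=0$. Those of $r^2$, $r$,
and $1$ then give $A'=-A(4\rho+\frac83Ak)$, $\delta=0$, and
$\partial_uG_0=-2\rho G_0$.

The solution therefore consists of eq.~(\ref{ansatz}) with
\begin{equation}\label{mu}
\mu=-\tfrac23Ar^2-G_0\;,\qquad G_0=|b|^2+2q_0'\;,
\end{equation}
subject to
\begin{gather}
\rho'=-\rho^2-A\;,\qquad k'=2Ak^2+2\rho k-1\;,\qquad
A'=-A\left(4\rho+\tfrac83Ak\right)\;,\label{ode}\\
b_1'=(1/k-\rho)\,b_1\;,\qquad b_2'=-\rho b_2\;,\qquad G_0'=-2\rho G_0\;.
\nonumber
\end{gather}
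Read backwards, the calculation shows that all such data solve
eqs.~(\ref{S1})--(\ref{S3}).

The third equation of (\ref{ode}) says that $\psi\equiv\kappa'/\kappa$
equals $2\rho+\frac43Ak$. Given the first and third equations, the second is
equivalent to $\psi'+\frac12\psi^2=-\frac{10}{3}A$, that is, to
\begin{equation}\label{disc}
\kappa'^2-2\kappa\kappa''=\tfrac{20}{3}\,{\rm sgn}\,A\;.
\end{equation}
Differentiation gives $\kappa'''=0$, so the profile is exceptional.

Conversely, take an exceptional profile. A constant rotation of the axes
makes $A$ real with either sign, so we can arrange eq.~(\ref{disc}). Choose
a local solution of $\rho'=-\rho^2-A$ with $2\rho\neq\psi$, and put
$k=3(\psi-2\rho)/(4A)$ and $b=0$. Then eqs.~(\ref{ode}) hold. Near any given
event, the free initial values of $q_0$ and $q_0'$ can be chosen to make
$r^2=2k(v-q)$ and $\mu$ positive.

All these congruences rotate. Indeed, the $\partial_v$ term of
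$[X,Y]=\rho X-(X\mu)\partial_v$ is not orthogonal to $K$, and
$X\mu=-\frac23Ar\neq0$. Furthermore, eq.~(\ref{alpha}) shows that
$\alpha_K(K)=2\rho+\frac23Ak$ depends only on $u$. Hence
\begin{equation}\label{Fexc}
F(K,\partial_v)=\alpha_K([\partial_v,K])
=\alpha_K(s\bar X+\bar sX)=|s|^2\neq0\;.
\end{equation}
By eq.~(\ref{o2}), their signal is of order $L^2$.

\subsection{Completion of the proof}

Let $\sigma\equiv0$ on ${\cal O}$. By Sec.~\ref{formal}, the events covered
by Secs.~\ref{szero} and \ref{exceptional} are dense in the part of
${\cal O}$ where $A\neq0$. By continuity, $\kappa'''=0$ and
$[\kappa(\arg A)']'=0$ wherever $A\neq0$ in $I$. On each component of this
set $|A|$ is the inverse square of a polynomial, so it cannot tend to zero
at a point of $I$. Therefore $A$ has no zeros in $I$ and is special there.

If $s\equiv0$ on ${\cal O}$, case (b) holds by Sec.~\ref{szero} and
Theorem~\ref{t1}. Otherwise Sec.~\ref{exceptional} applies on some open set.
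Since the quantities in eq.~(\ref{exc}) are constant on $I$, the profile is
exceptional on all of $I$, and eq.~(\ref{Fexc}) gives case (c). The three
cases are mutually exclusive, and eqs.~(\ref{blind}), (\ref{ansatz}), and
(\ref{mu}) supply the required examples. This proves Theorem~\ref{t2}.

\section{Discussion}

The objection holds precisely when the mirrors follow a conformal symmetry.
Comoving observers in a Friedmann-Lemaitre-Robertson-Walker universe do so,
which accounts for the cosmological intuition. The mirrors in a plane wave
almost never can. Theorem~\ref{t2} shows that they cannot cancel even the
leading term of the signal unless the profile has the form (\ref{special}).

In particular, a wave that switches on or off within a region produces a
first order signal there, whatever its strength and whatever forces act on
the mirrors. A linearly polarized wave $A=A_0\cos\varpi u$ with
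$A_0\varpi\neq0$ is special on no interval, so it produces such a signal on
a dense open set of events for every congruence. A circularly polarized
monochromatic wave behaves differently. It is special, and it is hidden
exactly from the co-rotating mirrors (\ref{blind}).

The exceptional waves also show that the conformal form of the
Herglotz-Noether theorem does not extend from conformally flat to Ricci-flat
spacetimes. Their congruences rotate and have no shear, yet they are not
conformal Killing.

These statements concern ideal mirrors filling an open region. They
determine the order of the signal, and do not bound its coefficient from
below. Whether Theorem~\ref{t2} has an analogue for vacuum waves that are
not plane is left open.

\begin{thebibliography}{99}
\bibitem{Saulson} P.R. Saulson, {\em Am. J. Phys.} {\bf 65}, 501 (1997).
\bibitem{Garfinkle} D. Garfinkle, {\em Am. J. Phys.} {\bf 74}, 196 (2006).
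\bibitem{Faraoni} V. Faraoni, {\em Gen. Rel. Grav.} {\bf 39}, 677 (2007).
\bibitem{Finn} L.S. Finn, arXiv:0810.4529.
\bibitem{KoopFinn} M.J. Koop and L.S. Finn, arXiv:1310.2871.
\bibitem{Harte} A.I. Harte, arXiv:1502.03658.
\bibitem{KC} S. Kawamura and Y. Chen, arXiv:gr-qc/0405093; Y. Chen and
S. Kawamura, arXiv:gr-qc/0504108.
\bibitem{MzH} H. M\"uller zum Hagen, {\em Proc. Camb. Phil. Soc.} {\bf 71},
381 (1972).
\bibitem{Perlick} V. Perlick, arXiv:0708.0170.
\bibitem{HP} W. Hasse and V. Perlick, {\em J. Math. Phys.} {\bf 29}, 2064
(1988).
\bibitem{DPS} A. Dirmeier, M. Plaue, and M. Scherfner, arXiv:0802.3642.
\bibitem{Hu} Z. Hu, arXiv:1004.1935.
\bibitem{WE66} H.D. Wahlquist and F.B. Estabrook, {\em J. Math. Phys.}
{\bf 7}, 894 (1966).
\bibitem{WE67} H.D. Wahlquist and F.B. Estabrook, {\em J. Math. Phys.}
{\bf 8}, 919 (1967).
\bibitem{Ehlers} J. Ehlers, {\em Gen. Rel. Grav.} {\bf 25}, 1225 (1993),
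translation of a 1961 article.
\bibitem{OD} D.R. Oliver and W.R. Davis, {\em Gen. Rel. Grav.} {\bf 8}, 905
(1977).
\bibitem{KT} A.J. Keane and B.O.J. Tupper, arXiv:1308.1683.
\bibitem{HS} J. Holland and G. Sparling, arXiv:2405.12748.
\end{thebibliography}
\end{document}
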